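\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\nor}{\mathsf{N}}
\newcommand{\tang}{\mathsf{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bk}{\bar\kappa}

\begin{document}

\title[Models for isoperimetric profile comparison]{A classification of the models for isoperimetric profile comparison under curve shortening flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Andrews and Bryan showed that the normalized curve shortening flow preserves a lower bound for the isoperimetric profile by that of a model solution, if the model is convex, has two axes of symmetry and has exactly four vertices. We determine all solutions which can serve as models. They are exactly the solutions, symmetric in two perpendicular axes, for which the circular arcs that are symmetric in one fixed axis and orthogonal to the boundary are isoperimetric at every time. For a convex initial region this reduces to an explicit pointwise inequality at the initial time. A model may have arbitrarily many vertices and need not be convex, but neither symmetry can be dropped.
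\end{abstract}

\maketitle

\section{Introduction}

A family of plane curves $\tilde X(\cdot,\tau)$ moves by curve shortening flow if
\[
\frac{\partial\tilde X}{\partial\tau}=-\tilde\kappa\nor,
\]
where $\tilde\kappa$ is the curvature and $\nor$ the outward unit normal. By the theorems of Gage and Hamilton \cite{GH} and Grayson \cite{Gr}, an embedded closed curve shrinks to a point, and converges to a circle when it is rescaled to enclose a fixed area. Hamilton \cite{Ha} and Huisken \cite{Hu} found proofs based on isoperimetric quantities which improve along the flow, and Andrews and Bryan \cite{AB1} refined Huisken's estimate so that it bounds the curvature directly.

Following their work on Ricci flow \cite{AB2}, Andrews and Bryan \cite{AB3} proved a comparison theorem for the isoperimetric profile of the enclosed region. If this profile is initially at least that of a second region $\Theta_0$, the inequality persists when both regions evolve, provided $\Theta_0$ is convex, is symmetric in two perpendicular axes, and has exactly four vertices. Sharp upper bounds for the curvature follow. The three hypotheses are used to identify the isoperimetric regions of the evolving model. The same class of regions appears in the work of Wang and Wang \cite{WW} on the convex body isoperimetric conjecture, and related comparisons are proved in \cite{Br} and \cite{XZ}. We know of no work which enlarges this class, or shows that any of the hypotheses is needed.

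Here we find the exact extent of the comparison theorem. Call a solution a \emph{model} if the comparison holds from every starting time, against every embedded solution. We prove that a solution is a model if and only if, after a rotation, it is symmetric in both coordinate axes and, at each time, every pair of boundary points which are mirror images in the $x$ axis is joined by an isoperimetric arc (Theorem \ref{thm:main}). No convexity is assumed in either direction. If $\Theta_0$ is convex, the condition on arcs is equivalent to the inequality
\[
y\kappa\le \nor_2\qquad\text{on }\partial\Theta_0\cap\{y>0\},
\]
which says that every boundary point is touched by an inscribed disk centred on the $x$ axis (Theorem \ref{thm:convex}). The four-vertex regions of \cite{AB3} satisfy this inequality, and so do regions with arbitrarily many vertices. There are also dumbbell-shaped models.

Sufficiency rests on the variational inequalities of \cite{AB3}, with subadditivity of the model profile taking the place of concavity. Necessity requires a different method. We linearize the comparison property and test it on perturbations concentrated at the two ends of an isoperimetric arc. These spread by the heat equation at the same rate at both ends, and this forces the arc to lie symmetrically in the region. We apply this first for large times, when the solution is nearly round, and then continue backwards in time.

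\section{Notation and preliminary results}\label{sec:prelim}

A \emph{region} is the interior of a smooth simple closed curve $\gamma$ enclosing area $\pi$. We orient $\gamma$ anticlockwise, with arc length $s$, unit tangent $\tang$ and outward normal $\nor=(\nor_1,\nor_2)$, so that $\nor_s=\kappa\tang$. A \emph{solution} is a family of regions $\Theta_t$, $t\ge0$, whose boundaries $\gamma_t$ satisfy the normalized flow
\begin{equation}\label{eq:NCSF}
\frac{\partial X}{\partial t}=X-\kappa\nor .
\end{equation}
Every region generates a solution. After a translation of the initial region, which we always make, the solution converges smoothly to the unit disk $B$ \cite{GH,Gr}. It is real analytic in space and time for $t>0$ \cite{An}. Consequently an isometry which preserves one $\Theta_t$ fixes the origin and preserves them all. By the results of Strehlke \cite{St1,St2}, either $\Theta_t=B$ for all $t$, or after a rotation $\gamma_t$ is given for large $t$ in polar coordinates by
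\begin{equation}\label{eq:mode}
|X|=1+\eps(t)\bigl(\cos n\phi+o(1)\bigr),\qquad \eps(t)=c\,\E^{-(n^2-2)t},
\end{equation}
for some $c>0$ and some integer $n\geq2$, the error tending to zero with all its derivatives in $\phi$.

The isoperimetric profile of a region $\Omega$ is
\[
\Psi(\Omega,a)=\inf\{|\partial K\cap\Omega|:\ K\subset\Omega,\ |K|=a\},\qquad 0<a<\pi,
\]
and sets attaining the infimum are called \emph{isoperimetric regions}. An \emph{orthogonal arc} is a circular arc or segment in $\Omega$ which meets $\gamma$ at right angles at its two endpoints. It is an \emph{isoperimetric arc} if it is the whole relative boundary of an isoperimetric region. If $\Omega$ is symmetric in the $x$ axis, the two points of $\gamma$ on that axis are the \emph{tips}, and a \emph{leaf} is an orthogonal arc whose endpoints are mirror images in that axis.

\begin{definition}\label{def:model}
A solution $\Theta_t$ is a \emph{model} if, for every $t_1\ge0$ and every solution $\Omega_t$ starting at time $t_1$ with $\Psi(\Omega_{t_1},\cdot)\ge\Psi(\Theta_{t_1},\cdot)$, we have $\Psi(\Omega_t,\cdot)\ge\Psi(\Theta_t,\cdot)$ for all $t\ge t_1$.

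A region has \emph{property} (L) if it is symmetric in the $x$ axis and every boundary point other than the tips is an endpoint of an isoperimetric leaf.
\end{definition}

\begin{theorem}\label{thm:main}
A solution $\Theta_t$ is a model if and only if, after a rotation, every $\Theta_t$ is symmetric in both coordinate axes and has property {\rm(L)}.
\end{theorem}

\begin{theorem}\label{thm:convex}
A solution with $\Theta_0$ convex is a model if and only if, after a rotation, $\Theta_0$ is symmetric in both coordinate axes and its boundary satisfies
\begin{equation}\label{eq:Z}
y\kappa\le\nor_2\qquad\text{where }y>0 .
\end{equation}
\end{theorem}

We use the following standard facts; see \cite{BR,SZ,Fa} and \cite[Proposition 1]{AB3}.
\begin{enumerate}
\item[(I1)] Isoperimetric regions exist for every area. The relative boundary of each consists of finitely many disjoint orthogonal arcs with a common curvature, which we call \emph{cuts}. In a convex region there is only one cut \cite{SZ,Ku}.
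\item[(I2)] If $\Omega_j\to\Omega$ smoothly and $K_j\subset\Omega_j$ are isoperimetric with $|K_j|\to a\in(0,\pi)$, then a subsequence converges to an isoperimetric region of $\Omega$, and the cuts converge smoothly with multiplicity one.
\item[(I3)] Uniformly over compact families of regions,
\[
\Psi(\Omega,a)=\sqrt{2\pi a}-\tfrac{4}{3\pi}\,a\max\kappa+o(a)\quad\text{as }a\to0 .
\]
A sufficiently short cut is nearly a semicircle and is the only cut of its isoperimetric region. As their lengths tend to zero, cuts approach the points of maximum curvature.
\end{enumerate}
By (I2), property (L) is preserved under smooth limits.

Let $\sigma$ be an orthogonal arc of length $\ell$ with endpoints $X(s_1)$ and $X(s_2)$, and write $\kappa_i=\kappa(s_i)$. Choose a side $K$ of $\sigma$, put $I=\partial K\cap\gamma$, let $k$ be the curvature of $\sigma$ with respect to the outward normal of $K$, and set $p=k\ell$. Then $\int_I\kappa\,ds=\pi-p$. The circle or line which crosses $\sigma$ orthogonally at both endpoints is tangent to $\gamma$ there. Its curvature with respect to $\nor$ is
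\begin{equation}\label{eq:bk}
\bk=k\cot(p/2).
\end{equation}
Here and below, expressions are interpreted as limits when $k=0$. The next lemma uses the rotation of $\sigma$ within this circle, an idea from \cite[Section 4]{AB3}.

\begin{lemma}\label{lem:stable}
Every cut satisfies $\kappa_1+\kappa_2\le2\bk$, and equality implies $\kappa_1=\kappa_2=\bk$.
\end{lemma}

\begin{proof}
Let $\zeta$ be arc length on $\sigma$ from its midpoint. The second variation
\[
\int_\sigma(\varphi_\zeta^2-k^2\varphi^2)\,d\zeta-\kappa_1\varphi(-\ell/2)^2-\kappa_2\varphi(\ell/2)^2
\]
is nonnegative when $\int\varphi=0$. For $\varphi=\sin(k\zeta)/\sin(p/2)$ it equals $2\bk-\kappa_1-\kappa_2$. If this vanishes, then $\varphi$ is a minimizer, so its outward derivative at the $i$th endpoint is $\kappa_i\varphi$. By \eqref{eq:bk} that derivative is $\bk\varphi$.
\end{proof}

Identify $\RR^2$ with $\mathbb C$, and put
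\[
D=X(s_2)-X(s_1),\qquad E(s_1,s_2)=\tang(s_1)\tang(s_2)\overline D/D .
\]
The function $E$ extends smoothly across the diagonal, and is analytic if $\gamma$ is. The endpoints of an orthogonal arc satisfy $E=1$ and $\bk=2\operatorname{Im}(\tang(s_2)/D)$. We use the latter formula to define $\bk$ for all $s_1\ne s_2$. Differentiation gives, at points where $E=1$,
\begin{equation}\label{eq:dE}
\begin{split}
d\arg E&=(\kappa_1-\bk)\,ds_1+(\kappa_2-\bk)\,ds_2,\\
d\bk&=2\operatorname{Re}(\tang(s_2)/D)\,(\kappa_2-\bk)\,ds_2 .
\end{split}
\end{equation}
If $\gamma$ is analytic and not a circle, \emph{each point is an endpoint of only finitely many orthogonal arcs}. Otherwise $E(s_1,\cdot)\equiv1$ for some $s_1$. The inverted curve $s_2\mapsto1/D$ then has constant direction $-E/\tang(s_1)$, so $\gamma$ is a circle.

For a function $u$ on $\gamma$ define
\[
J_\sigma(u)=u(s_1)+u(s_2)-k\int_Iu\,ds .
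\]
If $u$ has mean zero, this does not depend on the side chosen. For an isoperimetric region $K$, let $J_K(u)$ be the sum of $J_\sigma(u)$ over its cuts. Suppose $\Omega^h$ is a smooth family of regions with $\Omega^0=\Omega$ and initial normal velocity $u$, necessarily of mean zero. Deform $K$ with $\Omega^h$, keeping its area fixed. The first variation of its relative perimeter is $J_K(u)$, so for $h$ of either sign
\begin{equation}\label{eq:upper}
\Psi(\Omega^h,|K|)\le\Psi(\Omega,|K|)+hJ_K(u)+O(h^2).
\end{equation}
Translation invariance gives $J_\sigma(\nor_1)=0$. For a short arc with $|I|=2l$ small, the chord is $2l-\frac13\kappa^2l^3+O(l^4)$ and $\pi-p=2\kappa l+O(l^3)$. Since the chord also equals $2\sin(p/2)/k$, we obtain
\begin{equation}\label{eq:short}
kl=1-\tfrac13\kappa^2l^2+O(l^3),\qquad
J_\sigma(u)=\tfrac23l^2(u_{ss}+\kappa^2u)+O(l^3),
\end{equation}
with the right-hand sides evaluated at the midpoint of $I$.

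\section{A comparison theorem for the isoperimetric profile}\label{sec:comparison}

This section proves the sufficiency in Theorem \ref{thm:main}.

\begin{theorem}\label{thm:comparison}
If every $\Theta_t$ has property {\rm(L)}, then $\Theta_t$ is a model.
\end{theorem}

We first describe the leaves. For a region symmetric in the $x$ axis, measure $s$ along the upper half of $\gamma$ from the right tip, and write $\nor=(\cos\theta,\sin\theta)$ with $\theta(0)=0$. A leaf through $X(s)$, viewed from the side containing the right tip, has
\begin{equation}\label{eq:leaf}
p=\pi-2\theta,\qquad k=\frac{\cos\theta}{y},\qquad\bk=\frac{\sin\theta}{y}.
\end{equation}
By Lemma \ref{lem:stable}, property (L) therefore implies \eqref{eq:Z}.

\begin{lemma}\label{lem:leaves}
Let $\Theta$ be symmetric in the $x$ axis and satisfy \eqref{eq:Z}. Then $0<\theta<\pi$ on the open upper half of $\gamma$. Put $\rho=y/\sin\theta$ and $z=x-\rho\cos\theta$. The disk of radius $\rho$ about $(z,0)$ lies in $\Theta$ and contains a leaf $\sigma_s$ through $X(s)$. The normal speed $\varphi$ of the family $\sigma_s$ satisfies $\varphi\ge\frac12$ and $|\varphi_\zeta|\le|\kappa(s)|$.
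\end{lemma}

\begin{proof}
We have $\theta_s\le\sin\theta/y$, so at interior points $\theta$ can neither rise to $\pi$ nor become positive after being nonpositive. As $\theta$ runs from $0$ to $\pi$, the first claim follows. Differentiating $X=(z,0)+\rho\nor$ gives
\begin{equation}\label{eq:zrho}
z_s=-\frac{1-\rho\kappa}{\sin\theta}\le0,\qquad\rho_s=-z_s\cos\theta,
\end{equation}
and for fixed $s_0$
\begin{equation}\label{eq:dist}
\partial_s|X(s)-(z(s_0),0)|^2=-2(z(s)-z(s_0))\sin\theta(s).
\end{equation}
The distance is thus least at $s=s_0$, and the disk is inscribed. The leaf is the arc in this disk orthogonal to its boundary at $X(s_0)$ and at the mirror image of $X(s_0)$.

The leaves have constant curvature and stay orthogonal to $\gamma$. Hence $\varphi_{\zeta\zeta}+k^2\varphi=-k_s$, with $\varphi=1$ and $\varphi_\zeta=\pm\kappa$ at $\zeta=\pm\ell/2$, and so
\[
\varphi=1-\kappa\,\frac{\cos k\zeta-\cos(p/2)}{k\sin(p/2)} .
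\]
Since $|p|<\pi$ we have $|\varphi_\zeta|\le|\kappa|$. Since $\kappa\le k\cot(p/2)$ we have $\varphi\ge1-\tan(p/4)\cot(p/2)\ge\frac12$.
\end{proof}

The sets to the right of the leaves are therefore nested, and their area $a$ increases from $0$ to $\pi$ with positive derivative. The length of the leaf is a smooth function $f(a)$ with $f'=k$, and $v=\frac12f^2$ satisfies $v'=\pi-2\theta$. Property (L) says precisely that $f=\Psi(\Theta,\cdot)$.

\begin{lemma}\label{lem:subadd}
Let $\Theta$ have property {\rm(L)}, let $c>0$, and let $\Omega$ be a region with $\Psi(\Omega,\cdot)\ge cf$. If $K\subset\Omega$ is isoperimetric with relative perimeter $cf(|K|)$, then each cut of $K$ is an isoperimetric arc, of length $cf(a)$ where $a$ is the area on one side of it.
\end{lemma}

\begin{proof}
We have $f(\pi-a)=f(a)$. The set between two leaves shows that $f(a-b)\le f(a)+f(b)$ for $0<b<a<\pi$. Together these say that the even $\pi$-periodic extension of $f$ is subadditive. Let the cuts $\sigma_j$ of $K$ have sides $K_j$ of area $a_j$. For suitable signs $1_K-\sum\pm1_{K_j}$ has no jumps, so $|K|\equiv\sum\pm a_j$ modulo $\pi$. Thus
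\[
cf(|K|)=\sum|\sigma_j|\ge\sum\Psi(\Omega,a_j)\ge\sum cf(a_j)\ge cf(|K|),
\]
and equality holds throughout.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comparison}]
We recall the second variation and time variation inequalities of \cite[Section 3]{AB3}. Suppose $\tilde v$ is smooth and positive, $\frac12\Psi(\Omega_t,\cdot)^2\ge\tilde v(\cdot,t)$ for $t\le t_0$, and equality is attained at $(a,t_0)$ by an isoperimetric arc. Then for every $\varphi$ on $[0,1]$ with $\varphi(0)=\varphi(1)=1$,
\begin{align}
\ell(\kappa_1+\kappa_2)&\le\int_0^1(\varphi')^2-\mathcal Q[\tilde v,\varphi],\label{eq:second}\\
\tilde v_t&\ge-\ell(\kappa_1+\kappa_2)+2\tilde v+(\pi-2a)\tilde v'-(\tilde v')^2,\label{eq:time}
\end{align}
where
\[
\mathcal Q[\tilde v,\varphi]=(\tilde v')^2\int_0^1\varphi^2+\bigl(2\tilde v\tilde v''-(\tilde v')^2\bigr)\Bigl(\int_0^1\varphi\Bigr)^2 .
\]
Let $v(a,t)$ be the function associated with $\Theta_t$. For the leaves of $\Theta_t$ both relations hold with equality, when $\tilde v=v$ and $\varphi$ is the normal speed of the leaves reparametrized on $[0,1]$. We use this $\varphi$ below, and write $\kappa$ for the curvature of $\gamma_t$ at the ends of the leaf.

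Let $\Omega_t$ and $t_1$ be as in Definition \ref{def:model}, and fix $T>t_1$. Put $\mu=1-\eta\E^{C(t-t_1)}$, where $C$ is chosen below and $\eta>0$ is so small that $\mu\ge\frac12$ on $[t_1,T]$. We claim that $\frac12\Psi(\Omega_t,\cdot)^2>\mu v$ on this interval. The inequality holds at time $t_1$, and by (I3) it holds for $a$ near $0$ and $\pi$. If it fails, there is a first time of equality, at which Lemma \ref{lem:subadd} provides an isoperimetric arc attaining equality.

Apply \eqref{eq:second} and \eqref{eq:time} with $\tilde v=\mu v$. Since $\mathcal Q[\mu v,\varphi]=\mu^2\mathcal Q[v,\varphi]$, the first gives
\[
\ell(\kappa_1+\kappa_2)\le(1-\mu^2)\int_0^1(\varphi')^2+2\mu^2f\kappa .
\]
Insert this in the second and subtract $\mu$ times the equation for $v_t$. This yields
\[
\dot\mu\,v\ge(1-\mu)\Bigl[\mu\bigl(2f\kappa+(v')^2\bigr)-(1+\mu)\int_0^1(\varphi')^2\Bigr].
\]
Now $\dot\mu=-C(1-\mu)$, and $|\varphi'|\le f|\kappa|$ by Lemma \ref{lem:leaves}. Hence
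\[
Cv\le2f^2\kappa^2+2f|\kappa|-\tfrac12(v')^2 .
\]
The right-hand side is bounded, and tends to $-\pi^2/2$ as $a\to0$ or $a\to\pi$, uniformly on $[t_1,T]$. The inequality is therefore impossible if $C$ is large, depending only on the model and $T$. This proves the claim, and we let $\eta\to0$.
\end{proof}

By (I3), the comparison gives a curvature bound for every model.

\begin{corollary}\label{cor:curv}
If $\Theta_t$ is a model and $\Psi(\Omega_{t_1},\cdot)\ge\Psi(\Theta_{t_1},\cdot)$, then $\max_{\partial\Omega_t}\kappa\le\max_{\partial\Theta_t}\kappa$ for all $t\ge t_1$.
\end{corollary}

\section{The isoperimetric profile of symmetric convex regions}\label{sec:convex}

We now show that for convex regions property (L) can be read off from the initial curve.

\begin{theorem}\label{thm:L}
If $\Theta_0$ is convex, is symmetric in both axes and satisfies \eqref{eq:Z}, then every $\Theta_t$ has property {\rm(L)}.
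\end{theorem}

The proof uses an estimate for orthogonal arcs which are not leaves. It does not require convexity, and will be needed again in Section \ref{sec:continuation}. Let $\Theta$ be as in Lemma \ref{lem:leaves}, with analytic boundary which is not a circle. By \eqref{eq:zrho}, $z$ is strictly decreasing in $s$, and $\rho$ increases as we leave a tip. In particular $\rho$ has the finite limit $1/\kappa$ at each tip. We extend $z$ and $\rho$ to all of $\gamma$ by continuity and symmetry, and also regard $\rho$ as a function of $z$.

\begin{lemma}\label{lem:nonleaf}
In this situation, let $\sigma$ be an orthogonal arc which is not a leaf, with $\bk=1/R>0$, and let $z_1,z_2$ be the values of $z$ at its endpoints. Then $R>\rho(z)$ for all $z$ in the closed interval between $z_1$ and $z_2$. If one endpoint is a tip, then so is the other.
\end{lemma}

\begin{proof}
We have $z_1\ne z_2$. By \eqref{eq:dist}, the closed disk of radius $\rho_1=\rho(z_1)$ about $(z_1,0)$ does not contain $X(s_2)$. The circle of radius $R$ tangent to it at $X(s_1)$ passes through $X(s_2)$, so $R>\rho_1$. Likewise $R>\rho_2$. The centre of this circle is at distance $R-\rho_i$ from $(z_i,0)$. Since $|d\rho/dz|=|\cos\theta|<1$ away from the tips, any $z$ between $z_1$ and $z_2$ satisfies
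\[
2\rho(z)<\rho_1+\rho_2+|z_1-z_2|\le\rho_1+\rho_2+(R-\rho_1)+(R-\rho_2)=2R .
\]
If $X(s_1)$ is a tip, the centre lies on the $x$ axis. If $X(s_2)$ were not a tip, the centre would be $(z_2,0)$ and $R$ would equal $\rho_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:L}]
The function $Z=y\kappa-\nor_2$ is scale invariant, and $Z_s=y\kappa_s$. Under the unnormalized flow $y_\tau=y_{ss}$, $\kappa_\tau=\kappa_{ss}+\kappa^3$ and $\nor_\tau=\nor_{ss}+\kappa^2\nor$. Therefore
\[
Z_\tau=Z_{ss}-\frac{2y_s}{y}Z_s+\kappa^2Z\qquad\text{where }y>0 .
\]
As $Z$ vanishes at the tips, the maximum principle preserves \eqref{eq:Z}. Convexity and symmetry are also preserved. It therefore suffices to prove (L) for an analytic, convex, non-circular region $\Theta$ with both symmetries and with \eqref{eq:Z}; the case $t=0$ follows by taking a limit. By \eqref{eq:zrho}, $\rho$ is increasing in $\theta$ on $[0,\pi/2]$, and is largest where $z=0$.

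The function $v-\frac12\Psi(\Theta,\cdot)^2$ is nonnegative, symmetric about $\pi/2$, and tends to zero at the endpoints. Let $a\in(0,\pi/2]$ be a maximum point, let $\theta\le\pi/2$ be the angle of the leaf of area $a$, and let $\sigma$ be any isoperimetric arc cutting off area $a$. Varying $\sigma$ gives a smooth upper bound for $\frac12\Psi^2$ which agrees with it at $a$ and has derivative $p$ there. Hence $p=v'(a)=\pi-2\theta$. By \eqref{eq:bk},
\[
\ell=R\,p\cot(p/2),\qquad f(a)=\rho(\theta)\,p\cot(p/2),
\]
so $R\le\rho(\theta)$.

The normal turns through $2\theta\le\pi$ along $I$. If it is vertical somewhere on $I$, then $0$ lies between $z_1$ and $z_2$. If not, then at one endpoint it makes an angle at least $\theta$ with the $x$ axis. In either case $\rho(z)\ge\rho(\theta)$ for some $z$ between $z_1$ and $z_2$. By Lemma \ref{lem:nonleaf}, $\sigma$ must be a leaf, and then $\ell=f(a)$. The maximum is thus zero, which proves (L). Every $a$ is now a maximum point, so we have also shown that all isoperimetric arcs of $\Theta$ are leaves.
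\end{proof}

If $\kappa$ decreases from the tip to the $y$ axis, then $Z_s=y\kappa_s$ gives \eqref{eq:Z}. Thus Theorems \ref{thm:comparison} and \ref{thm:L} contain the comparison theorem of \cite{AB3}. They also supply new models.

\begin{proposition}\label{prop:examples}
There are models for which $\Theta_0$ is convex with arbitrarily many vertices, and models for which $\Theta_0$ is not convex.
\end{proposition}

\begin{proof}
For a uniformly convex region with both symmetries and radius of curvature $r(\theta)$, we have $y=\int_0^\theta r\cos\phi\,d\phi$. Thus \eqref{eq:Z} reads
\[
\int_0^\theta r'(\phi)\sin\phi\,d\phi\ge0,\qquad0<\theta\le\pi/2 .
\]
This is strict for an ellipse with major axis horizontal. On a compact subinterval of $(0,\pi/2)$, alter $r'$ by a function small in $L^1$ which makes it change sign many times. Extending by symmetry and rescaling gives the first family.

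For the second, let $\Theta^\lambda$ have curvature $c(1+\lambda\cos2cs)$, $0\le s\le2\pi/c$, with $c$ chosen to give area $\pi$. It has both symmetries, and for $\lambda$ slightly larger than $1$ it has a neck. The region $\Theta^1$ is convex and analytic, has $Z<0$ for $y>0$, and has $\kappa_{ss}<0$ at the tips. Its isoperimetric arcs are all leaves, by the preceding proof.

Let $\Theta'$ be a region with both symmetries which is smoothly close to $\Theta^1$. It satisfies \eqref{eq:Z}. By (I2) and (I3), each of its isoperimetric regions has one cut, which is either close to a leaf of $\Theta^1$ or short and close to a tip. Near a leaf $\kappa_i\neq\bk$, so by \eqref{eq:dE} the set $\{E=1\}$ is a single curve, necessarily the curve of leaves. Near a tip the same holds, because the smooth function
\[
l^{-2}\arg E(s-l,s+l)=\tfrac23\kappa_s(s)+O(l)
\]
has nonzero derivative in $s$. So every cut is a leaf, and $\Theta'$ has property (L).

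Choose $t_0>0$ so small that the solution from $\Theta^1$ stays this close to $\Theta^1$ up to time $t_0$. It is uniformly convex at time $t_0$. Both statements persist for $\lambda$ near $1$. The solution from $\Theta^\lambda$ thus has (L) up to time $t_0$, and afterwards by Theorem \ref{thm:L}.
\end{proof}

\section{Perturbations of a model solution}\label{sec:perturb}

For the rest of the paper $\Theta_t$ is a model other than $B$. In this section we derive restrictions on its isoperimetric regions from the linearization of \eqref{eq:NCSF},
\begin{equation}\label{eq:lin}
u_t=u_{ss}+(1+\kappa^2)u .
\end{equation}
We write $u(t)$ for the solution with given data $u$ at time $t_1$.

Call a smooth function $u$ of mean zero on the boundary of a region \emph{improving} if $J_\sigma(u)>0$ for every cut $\sigma$, and $u_{ss}+\kappa^2u>0$ at every point of maximum curvature. By (I2), (I3) and \eqref{eq:short}, we then have $J_\sigma(u)\ge c\ell^2$ for all cuts, with $c>0$ uniform under small smooth changes of the region and of $u$. Call a time $t>0$ \emph{regular} if $\Theta_t$ has an improving function. The regular times form an open set. Our aim is the following.

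\begin{theorem}\label{thm:symmetric}
At a regular time $t$, all but finitely many isoperimetric arcs of $\Theta_t$ have endpoints which are exchanged by a reflection preserving $\Theta_t$.
\end{theorem}

We begin with the linear form of the comparison property. A \emph{cluster point} of $\Theta_t$ is a limit of cuts whose lengths tend to zero. Cluster points are points of maximum curvature, and by analyticity there are finitely many of these.

\begin{lemma}\label{lem:linear}
Let $t_1$ be regular and let $u$ be smooth with mean zero on $\gamma_{t_1}$. Suppose that $J_K(u)\ge0$ for all isoperimetric regions $K$ of $\Theta_{t_1}$, with at most finitely many exceptions. Suppose also that each exception has a cut with an endpoint which is not a cluster point. Then $J_K(u(t))\ge0$ for all $t>t_1$ and all isoperimetric regions $K$ of $\Theta_t$.
\end{lemma}

\begin{proof}
First assume that $J_K(u)>0$ for every $K$, and that $u_{ss}+\kappa^2u>0$ at every point of maximum curvature. Take a smooth family of regions $\Omega^h$ with $\Omega^0=\Theta_{t_1}$ and initial velocity $u$. By (I2), (I3) and \eqref{eq:short}, the velocity of $\Omega^h$ satisfies the same strict inequalities for small $h$. Applying \eqref{eq:upper} at each such $h$, with a negative increment, shows that $\Psi(\Omega^h,a)$ is increasing in $h$ for every $a$. Since $\Theta_t$ is a model, the evolved regions satisfy $\Psi(\Omega^h_t,\cdot)\ge\Psi(\Theta_t,\cdot)$ for small $h>0$. Their velocity at $h=0$ is $u(t)$, so \eqref{eq:upper} gives the conclusion.

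The map $u\mapsto u(t)$ is continuous from $L^1$ to $C^0$. It therefore suffices to approximate a general $u$ in $L^1$ by functions of the kind just considered. First add a small multiple of an improving function. Then $J_K\ge c\sum\ell^2$ for non-exceptional $K$, the sum being over the cuts, and by \eqref{eq:short} we have $u_{ss}+\kappa^2u>0$ at cluster points. Next add a narrow nonnegative spike at the specified endpoint of each exceptional region, tall enough to make $J_K$ positive. Then, at each point of maximum curvature which is not a cluster point, add a function with small support, small supremum and large second derivative. Finally subtract the mean.

These last changes can be made arbitrarily small in $L^1$. Apart from the constant, they are supported away from all sufficiently short cuts, and $k$ is bounded on the remaining cuts. They thus lower $J_K$ by at most $o(1)\sum\ell^2$, and all the required inequalities are strict.
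\end{proof}

\begin{lemma}\label{lem:dense}
Suppose $\Theta_t$ is symmetric in the $x$ axis and $t_1$ is regular. Suppose that at some time $t_2>t_1$ the endpoints of isoperimetric leaves accumulate at a point other than a tip. Then the endpoints of cuts of $\Theta_{t_1}$ are dense in $\gamma_{t_1}$.
\end{lemma}

\begin{proof}
Otherwise some interval in the upper half of $\gamma_{t_1}$ contains no endpoint, and neither does its mirror image. Choose $u\not\equiv0$, even in $y$, supported in these intervals and with integral zero on each. Then $J_K(\pm u)=0$ for all $K$, so by Lemma \ref{lem:linear} we have $J_\sigma(u(t_2))=0$ for every isoperimetric leaf at time $t_2$. Put $U=\int_0^su(t_2)\,ds$. By \eqref{eq:leaf}, $k=y_s/y$, and so
\[
J_{\sigma_s}(u(t_2))=2y\,(U/y)_s .
\]
The right-hand side is analytic in $s$, hence vanishes identically. Thus $u(t_2)$ is a multiple of $y_s=\nor_1$. Since $\E^t\nor_1$ solves \eqref{eq:lin}, backward uniqueness shows that $u$ is a multiple of $\nor_1$. This is impossible, because $\nor_1$ vanishes on no interval.
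\end{proof}

The next lemma localizes Lemma \ref{lem:linear} at the ends of a single arc. Points of $\gamma_t$ are labelled by arc length at time $t_2$, transported by \eqref{eq:NCSF}.

\begin{lemma}\label{lem:local}
Let $t_2$ be regular, and let $\sigma$ be an isoperimetric arc of $\Theta_{t_2}$ with endpoints $s_1,s_2$. Let $S$ be a finite set of points with the following properties.
\begin{enumerate}
\item[(a)] $s_1,s_2\notin S$, and no cut of $\Theta_{t_2}$ joins $s_1$ to $S$.
\item[(b)] For every neighbourhood $W$ of $S$ there is $\ell_0>0$ such that, at each time near $t_2$, all but finitely many cuts shorter than $\ell_0$ have both endpoints in $W$.
\end{enumerate}
Let $g_1,g_2\in C_c^\infty(\RR)$. Suppose that as $\delta\to0$,
\begin{equation}\label{eq:g}
g_1\Bigl(\frac{s_1'-s_1}{\delta}\Bigr)+g_2\Bigl(\frac{s_2'-s_2}{\delta}\Bigr)\ge-o(1)
\end{equation}
uniformly over all but finitely many of the isoperimetric arcs of $\Theta_{t_2-\delta^2}$ whose endpoints $s_1',s_2'$ lie in fixed neighbourhoods of $s_1,s_2$. Then
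\[
\int_\RR(g_1+g_2)(\xi)\,\E^{-\xi^2/4}\,d\xi\ge0 .
\]
\end{lemma}

\begin{proof}
Let $u_0$ be improving at time $t_2$, and put $j=J_\sigma(u_0)>0$. At nearby times we subtract from $u_0$ its mean, and it remains improving. Let $Y$ be the finite set of points other than $s_2$ which are joined to $s_1$ by a cut of $\Theta_{t_2}$. By (a) we can choose a union $W$ of small closed intervals about the points of $S$ which misses $Y\cup\{s_1,s_2\}$. Take $\ell_0$ as in (b), smaller than $|\sigma|$ and small enough for (I3) to apply. Call a cut \emph{long} if its length is at least $\ell_0$. There is $c_0>0$ such that $J_{\sigma'}(u_0)\ge4c_0$ for all long cuts $\sigma'$ at times near $t_2$. Multiplying both $g_i$ by a positive constant, we may assume $|g_i|\le c_0/2$.

Fix $\eta>0$, and let $\alpha>0$ be small. Call a cut \emph{close} if its endpoints are within $\alpha$ of $s_1$ and $s_2$ respectively. Choose a smooth $\psi_+$ with values in $[0,1]$, equal to $1$ near $Y$ and supported within $\alpha$ of $Y$. By (I2), $s_1$ has a neighbourhood with this property: at times near $t_2$, a long cut with an endpoint there is either close, or has its other endpoint where $\psi_+=1$. Choose a smooth $\psi_-$ with values in $[0,1]$ and $\psi_-(s_1)=1$, supported in this neighbourhood and within $\alpha$ of $s_1$. At time $t_1=t_2-\delta^2$ define
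\[
u=(1+\eta)u_0+j(\psi_+-\psi_-)+g_1\Bigl(\frac{s-s_1}{\delta}\Bigr)+g_2\Bigl(\frac{s-s_2}{\delta}\Bigr)-c_1,
\]
where the constant $c_1=O(\alpha+\delta)$ makes the mean zero.

On long cuts, the bumps contribute $O(\alpha+\delta)$ to the integral term of $J$. Taking first $\alpha$ and then $\delta$ small, we obtain the following.
\begin{itemize}
\item A short cut with both endpoints in $W$ has $J(u)>0$, by \eqref{eq:short}.
\item A long cut which is not close has $J(u)\ge4c_0-c_0-O(\alpha+\delta)\ge2c_0$.
\item A close cut has $J(u)$ at least $\eta j/2$ plus the left side of \eqref{eq:g}. In particular $J(u)\ge-c_0$.
\end{itemize}
If an isoperimetric region has several cuts, then all are long and by (I2) at most one is close. Hence $J_K(u)\ge0$ for such regions. For regions with one cut, $J_K(u)\ge0$ apart from the exceptions allowed in (b) and \eqref{eq:g}. Each exception has an endpoint outside $W$, while all cluster points lie in $W$. Lemma \ref{lem:linear} now gives $J_\sigma(u(t_2))\ge0$.

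Let $\delta\to0$. After parabolic rescaling by $\delta$ about $(s_i,t_2)$, equation \eqref{eq:lin} converges to the heat equation on the line. The solution with data given by the two $g_i$ terms is bounded and has $L^1$ norm $O(\delta)$. Its value at $(s_i,t_2)$ therefore tends to $(4\pi)^{-1/2}\int g_i\E^{-\xi^2/4}d\xi$. The other terms converge to their initial values, so
\[
0\le\eta j+O(\alpha)+\frac1{\sqrt{4\pi}}\int_\RR(g_1+g_2)\,\E^{-\xi^2/4}\,d\xi .
\]
Finally let $\alpha\to0$ and then $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:symmetric}]
Let $t_2$ be regular, and let $S$ be the set of points of maximum curvature of $\gamma_{t_2}$. Condition (b) holds by (I3). Each point lies on finitely many orthogonal arcs, so all but finitely many isoperimetric arcs satisfy (a) for both orderings of their endpoints. We claim that such an arc has $\kappa_1=\kappa_2$.

Suppose not, and put $e_i=\bk-\kappa_i$. Lemma \ref{lem:stable} gives $e_1+e_2>0$, so we may assume $|e_1|<|e_2|$. By \eqref{eq:dE} and the implicit function theorem, a nearby orthogonal arc at time $t_2-\delta^2$ with $s_1'-s_1=O(\delta)$ satisfies
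\[
s_2'-s_2=-\frac{e_1}{e_2}(s_1'-s_1)+O(\delta^2).
\]
Choose $|e_1/e_2|<\lambda<1$ and an even bump function $\psi\ge0$, $\psi\not\equiv0$, nonincreasing on $[0,\infty)$. Then $g_1=-\psi$ and $g_2(\xi)=\psi(\xi/\lambda)$ satisfy \eqref{eq:g}. But $g_1+g_2$ is nonpositive and not identically zero, contradicting Lemma \ref{lem:local}.

The set $\{E=1,\ \kappa_1=\kappa_2\}$ is a proper compact analytic subset of the torus. Its part off the diagonal is thus a finite union of points and analytic arcs \cite{BM}. Along each of these arcs \eqref{eq:dE} gives $(\kappa_1-\bk)\,d(s_1+s_2)=0$, so one factor vanishes identically. If $\kappa_1=\kappa_2=\bk$ along the arc, then $d\bk=0$ by \eqref{eq:dE}. The curvature is then constant on an interval and $\gamma_{t_2}$ is a circle, which we have excluded. Hence $s_1+s_2$ is a constant $c$, and $\kappa(s)=\kappa(c-s)$ on an interval. By analyticity this holds for all $s$, so $X(s)\mapsto X(c-s)$ is the restriction of a reflection.
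\end{proof}

\section{The shape of a model for large times}\label{sec:late}

We rotate the model so that \eqref{eq:mode} holds.

\begin{theorem}\label{thm:late}
The exponent in \eqref{eq:mode} is $n=2$. Every $\Theta_t$ is symmetric in both coordinate axes, and $\Theta_t$ has property {\rm(L)} for all large $t$.
\end{theorem}

To exclude $n\ge3$ we compare the profile with $F=\Psi(B,\cdot)$. Wang and Wang \cite{WW} showed that perturbations of the disk lower the profile, using the second variation where the first vanishes. We follow the same plan, but need an estimate uniform in the area.

\begin{lemma}\label{lem:disk}
If a solution satisfies \eqref{eq:mode} with $n\ge3$, then for each large $t$ there is $c>0$ such that $\Psi(\Theta_t,a)\le F(a)-ca$ for $0<a\le\pi/2$.
\end{lemma}

\begin{proof}
The leaf of $B$ with endpoints at angles $\pm\theta$, $0<\theta\le\pi/2$, has $k=\cot\theta$ and length $F=(\pi-2\theta)\tan\theta$. Its area $a$ satisfies $F+2k(\theta-a)=2$. Let $\mathcal L(d,A)$ be the length of the circular arc which has chord $d$ and encloses signed area $A$ with its chord. Then $\mathcal L(bd,b^2A)=b\mathcal L(d,A)$, and at the values belonging to this leaf
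\[
\mathcal L_d=\sin\theta,\qquad\mathcal L_A=k,\qquad\mathcal L_{AA}=\lambda:=\frac{k^2}{2-F}.
\]
Our competitors are circular arcs which cut off area $a$ from $\Theta_t$.

For small $\theta$, take the endpoints of the interval of $\gamma_t$ of length $2\theta$ centred at $\phi=0$. If $\theta\le\theta_0$, with $\theta_0$ small and independent of $t$, then $\eps\le\kappa-1\le2n^2\eps$ on this interval. Its chord is $2\sin\theta+O(\eps\theta^3)$. The area between it and its chord exceeds the corresponding area for $B$ by an amount comparable to $\eps\theta^3$. Since $k$ is comparable to $1/\theta$, the competitor has length at most $F-c'\eps\theta^2$, after decreasing $\theta_0$ if necessary. This proves the estimate for $\theta\le\theta_0$.

For $\theta_0\le\theta\le\pi/2$, write $|X|^2=1+2w(\phi)$. Then $w$ has mean zero and $w=\eps\cos n\phi+o(\eps)$. Take the endpoints at polar angles $\phi\pm\theta$, and put
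\[
m=\frac{w(\phi+\theta)+w(\phi-\theta)}2,\quad
\Delta=\frac{w(\phi+\theta)-w(\phi-\theta)}2,\quad
q=\int_{\phi-\theta}^{\phi+\theta}w .
\]
The product of the two radii is $b^2=1+2m-2\Delta^2+O(\eps^3)$. The competitor has
\[
d=2b\sin\theta+\frac{\Delta^2}{\sin\theta}+O(\eps^3),\qquad A=a-\theta-q+\tfrac12b^2\sin2\theta .
\]
Using the homogeneity of $\mathcal L$, and writing $\beta=q-2(\theta-a)m$, its length is
\begin{equation}\label{eq:expand}
F+(2m-kq)+\Bigl(-\Delta^2-\tfrac12Fm^2+km\beta+\tfrac12\lambda\beta^2\Bigr)+O(\eps^3).
\end{equation}

The linear term is $2\eps(\cos n\theta-\frac kn\sin n\theta)\cos n\phi+o(\eps)$. Outside any neighbourhood of the finitely many solutions of
\begin{equation}\label{eq:resonance}
n\cos n\theta=\cot\theta\sin n\theta,
\end{equation}
a suitable $\phi$ therefore makes \eqref{eq:expand} less than $F$ for large $t$.

Near a solution of \eqref{eq:resonance} we average over $\phi$. The linear term has mean exactly zero. The quadratic term has mean $\eps^2(P(\theta)+o(1))$ with $P$ continuous, so it suffices to show $P<0$ at the solution itself. There $2m=kq+o(\eps)$ and $\beta=\frac12Fq+o(\eps)$. The quadratic term is then $\frac14F\lambda q^2-\Delta^2+o(\eps^2)$, and
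\[
P=\tfrac12\sin^2n\theta\,\Bigl(\frac{F\lambda}{n^2}-1\Bigr).
\]
Equation \eqref{eq:resonance} forces $\sin n\theta\ne0$. It also forces $n\theta>\pi$, since $x\cot x$ is decreasing on $(0,\pi)$. With $\chi=\pi/2-\theta$, the inequality $1-\chi\cot\chi\ge\chi^2/3$ gives
\[
F\lambda=\frac{\chi\tan\chi}{1-\chi\cot\chi}\le\frac{3\tan\chi}{\chi}\le\frac{3\cot(\pi/n)}{\pi/2-\pi/n}\le\frac{18n}{\pi^2}<n^2 .
\]
Thus $\Psi(\Theta_t,\cdot)<F$ on the compact range $\theta_0\le\theta\le\pi/2$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:late}]
Suppose $n\ge3$, and fix a time $t_1$ at which Lemma \ref{lem:disk} applies. The normalized paperclip solution $\Pi_t$ converges smoothly to $B$ and has maximum curvature $1+\frac14\E^{-2t}+O(\E^{-4t})$ \cite[Section 6]{AB3}. By \eqref{eq:short}, $|J_K(u)|\le C\|u\|_{C^3}|K|$ in regions near $B$. Applying \eqref{eq:upper} along a path from $B$ to $\Pi_{t'}$ gives $\Psi(\Pi_{t'},a)\ge F(a)-o(1)a$ as $t'\to\infty$. Hence $\Psi(\Pi_{t'},\cdot)\ge\Psi(\Theta_{t_1},\cdot)$ for some $t'$. By Corollary \ref{cor:curv}, the maximum curvature of $\Theta_t$ is then at least $1+c\E^{-2t}$ for large $t$, with $c>0$. But by \eqref{eq:mode} it is $1+O(\E^{-7t})$. So $n=2$.

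For large $t$ the region is convex. As a function of the normal angle $\phi$, its radius of curvature is $r=1-3\eps(\cos2\phi+o(1))$. Consider an isoperimetric arc whose endpoints have normal angles $\phi\pm\theta$, with $0<\theta\le\pi/2$. Resolving its chord, which is also a chord of the tangent circle, gives
\[
\int_{-\theta}^\theta r(\phi+\xi)\sin\xi\,d\xi=0,\qquad
\int_{-\theta}^\theta r(\phi+\xi)\cos\xi\,d\xi=2R\sin\theta .
\]
Lemma \ref{lem:stable} implies $2R\le r(\phi+\theta)+r(\phi-\theta)$. With $\omega(\xi)=\cos\xi-\cos\theta$, integration by parts turns these relations into
\[
\int_{-\theta}^\theta r'(\phi+\xi)\,\omega\,d\xi=0,\qquad\int_{-\theta}^\theta r''(\phi+\xi)\,\omega\,d\xi\ge0 .
\]
Since $\int\omega\cos2\xi\,d\xi=\frac23\sin^3\theta$ and $\int\omega\,d\xi\le\frac23\theta^3$, we obtain $\sin2\phi=o(1)$ and $\cos2\phi\ge-o(1)$. Thus $\cos2\phi\to1$ as $t\to\infty$, uniformly over all isoperimetric arcs.

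Let $u$ be the function $-\cos2\phi$ minus its mean. At the points of maximum curvature $u_{ss}+\kappa^2u\to3$, and \eqref{eq:short} shows that $J_\sigma(u)>0$ for all sufficiently short cuts, uniformly in large $t$. On the other cuts $J_\sigma(u)=2\sin^2\theta+o(1)$. So $u$ is improving, and all large times are regular.

A reflection preserving $\Theta_t$ preserves the leading term of \eqref{eq:mode}, so its axis is a coordinate axis. By Theorem \ref{thm:symmetric} and the fact that $\cos2\phi\to1$, the region is symmetric in the $x$ axis, and at each large time all but finitely many cuts are isoperimetric leaves. Lemma \ref{lem:dense} shows that their endpoints are dense, and (I2) gives property (L).

Finally, (L) gives $v(\pi-a)=v(a)$. Since $v'=\pi-2\theta$ and $y=f\sin(p/2)/p$, it follows that $y(\pi-\theta)=y(\theta)$. As $y_\theta=r\cos\theta$, we get $r(\pi-\theta)=r(\theta)$, which is symmetry in the $y$ axis. Both symmetries then hold at all times.
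\end{proof}

In particular, the only isometries of a model other than $B$ are those generated by the two coordinate reflections.

\section{Continuation to earlier times}\label{sec:continuation}

It remains to carry property (L) back to $t=0$, through times at which the model need not be convex.

\begin{theorem}\label{thm:back}
If $\Theta_{t_*}$ has property {\rm(L)} for some $t_*>0$, then so does $\Theta_t$ for all $t<t_*$ sufficiently close to $t_*$.
\end{theorem}

\begin{lemma}\label{lem:regular}
No cut of $\Theta_{t_*}$ ends at a tip, and the time $t_*$ is regular.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:subadd}, every cut is an isoperimetric arc with $\ell=f(a)$, and hence with $k=f'(a)$. It therefore has the same $\bk$ as a leaf, so $0<R\le\max\rho$. By Lemma \ref{lem:nonleaf}, no cut ends at a tip.

Choose a highest point of the boundary, and call it and its images under the symmetries the \emph{peaks}. At a peak $\nor_1=0$, and $\rho$ is maximal because the disks of Lemma \ref{lem:leaves} are inscribed. The curvature there is at most $1/\max\rho$, which is less than the curvature at the tips. So the peaks are not points of maximum curvature. They divide the boundary into two closed \emph{outer} intervals centred at the tips and, unless they lie on the $y$ axis, two \emph{inner} intervals centred on that axis. By Lemma \ref{lem:nonleaf}, the endpoints of any cut lie either in a single one of these intervals, or one in each inner interval.

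On each interval, of length $2l$ say, let $\xi$ be arc length from the midpoint and put $w=\cosh(M\xi)/\cosh(Ml)$, where $M$ is large. Let $u=w$ on the inner intervals, $u=w-c\nor_1$ on the right outer interval, and $u=w+c\nor_1$ on the left one. Choose $c$ so that $u$ has mean zero. Then $u$ is continuous and has both symmetries. Write $w_1,w_2>0$ for the values of $w$ at the endpoints of a cut.

If the endpoints lie in a single interval, take $I$ inside that interval. Since $J_\sigma(\nor_1)=0$,
\[
J_\sigma(u)=(w_1+w_2)\Bigl(1-\frac kM\tanh\frac{M|I|}2\Bigr).
\]
This is positive if $k\le M$. If $k>M$, the cut is short and close to a point of maximum curvature. Then $k|I|/2<1$ by \eqref{eq:short}, and again $J_\sigma(u)>0$.

If the endpoints lie in different inner intervals, then $|k|\le C$ with $C$ independent of $M$. The integral of $u$ over each half $\{\pm x>0\}$ of the boundary vanishes. Hence $\int_Iu$ is a signed sum of the integrals of $w$ from the midpoints to the endpoints, and
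\[
J_\sigma(u)\ge(w_1+w_2)(1-C/M)>0 .
\]

At a point of maximum curvature, $u_{ss}+\kappa^2u=(M^2+\kappa^2)w>0$. Short cuts stay away from the peaks, and by (I2) $J_\sigma(u)$ has a positive lower bound on the other cuts. So we may smooth $u$ near the peaks by a uniformly small change with integral zero, and the result is improving.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:back}]
We work on a short interval of regular times ending at $t_*$, labelling points by the flow. At each such time, Theorems \ref{thm:symmetric} and \ref{thm:late} show that all but finitely many isoperimetric arcs are symmetric in one of the coordinate axes.

\emph{Step 1: the leaves near the tips are isoperimetric.} By Lemma \ref{lem:regular} and (I2), there is a fixed symmetric neighbourhood $U$ of the tips such that, on our time interval, every cut with an endpoint in $U$ is short. After shrinking the time interval, we may also assume that any cut ending at a tip has both endpoints in $U$. Cuts with an endpoint in $U$ are isoperimetric arcs by (I3), and are too short to be symmetric in the $y$ axis. At each time all but finitely many of them are therefore leaves. Lemma \ref{lem:dense}, with $t_2=t_*$, and (I2) show that every point of $U$ other than a tip is an endpoint of an isoperimetric leaf. In particular, the profile is smooth on an interval $(0,a_0)$ independent of $t$, and is attained there by leaves.

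\emph{Step 2: condition {\rm(b)} of Lemma \ref{lem:local} holds when $S$ is the set of tips.} We must show that, at a given time, only finitely many isoperimetric arcs shorter than a fixed $\ell_0$ are symmetric in the $y$ axis. By (I3), such an arc lies near a point on the $y$ axis where the curvature is positive. It has the same $\ell$ and $k$ as the leaf cutting off the same area, since the profile is differentiable there. It therefore has the same turning angle $2\theta=\pi-k\ell$ and the same chord. Writing $r$ and $\tilde r$ for the radii of curvature as functions of the normal angle measured from the two axes, we get
\[
\int_0^\theta r(\phi)\cos\phi\,d\phi=\int_0^\theta\tilde r(\phi)\cos\phi\,d\phi .
\]
Both sides are analytic in a neighbourhood of $\theta=0$. If there were infinitely many such arcs, then $r=\tilde r$, and by analyticity $\Theta_t$ would be invariant under a quarter turn. This contradicts Theorem \ref{thm:late}.

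\emph{Step 3: all leaves are isoperimetric.} Suppose that (L) fails at a time $t_0<t_*$ in our interval. By (I2) and Step 1, there is a closed interval $H$ of positive length in the upper half of the boundary, disjoint from $U$, which contains no endpoint of an isoperimetric leaf at time $t_0$. By (I2) there is a first time $t_2\in(t_0,t_*]$ at which some point $s_1\in H$ is an endpoint of an isoperimetric leaf $\sigma$.

Apply Lemma \ref{lem:local} to $\sigma$, with $S$ the set of tips. Condition (a) holds by Step 1, and (b) by Step 2. The interval $H$ contains a one-sided neighbourhood of $s_1$. Take $g_2=0$, and take $g_1\le0$, not identically zero, supported on the corresponding side of the origin. Arcs near $\sigma$ have their endpoints on opposite sides of the $x$ axis, so they are not symmetric in the $y$ axis. At time $t_2-\delta^2$, all but finitely many isoperimetric arcs near $\sigma$ are therefore leaves. By the choice of $t_2$, none of these leaves ends in $H$, so the left side of \eqref{eq:g} vanishes for them. Lemma \ref{lem:local} gives $\int g_1\E^{-\xi^2/4}d\xi\ge0$, a contradiction.
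\end{proof}

\section{Proof of the classification}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:convex}]
Sufficiency in Theorem \ref{thm:main} is Theorem \ref{thm:comparison}. The disk has both symmetries and property (L), so consider any other model. By Theorem \ref{thm:late}, after a rotation it has both symmetries at all times, and has property (L) for large $t$. Let $t_*$ be the infimum of the times after which (L) always holds. Then (L) holds at $t_*$ by (I2), and Theorem \ref{thm:back} shows that $t_*=0$. This proves Theorem \ref{thm:main}.

Property (L) at $t=0$ implies \eqref{eq:Z}, by Lemma \ref{lem:stable} and \eqref{eq:leaf}. This gives the necessity in Theorem \ref{thm:convex}. Sufficiency follows from Theorems \ref{thm:L} and \ref{thm:comparison}.
\end{proof}

\begin{remark}
Definition \ref{def:model} asks for the comparison from every starting time. The theorem of \cite{AB3} has this form, because its hypotheses are preserved by the flow, and our proof of necessity uses it. We have not classified the solutions for which the comparison is required only from $t_1=0$. When $\Theta_0$ is not convex, the criterion of Theorem \ref{thm:main} has to be checked until the solution becomes convex. We do not claim that (L) at the initial time alone is enough in that case.
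\end{remark}

\end{document}
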